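\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\DD}{{\overline D}}
\newcommand{\vphi}{{\varphi}}
\newcommand{\Err}{{\rm Err}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\avg}{\operatorname{avg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorema*}{Theorem A}
\newtheorem*{theoremb*}{Theorem B}
\newtheorem{mainlemma}[theorem]{Main Lemma}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $\mu$ be a Radon measure in $\R^d$ whose upper $1$-dimensional density is positive almost
everywhere. A theorem of Tolsa says that $\mu$ is rectifiable if and only if
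$$\int_0^1\left|\frac{\mu(B(x,r))}{r}-\frac{\mu(B(x,2r))}{2r}\right|^2\frac{dr}r<\infty
\qquad\mbox{for $\mu$-a.e.\ $x$.}$$
We give a short proof of the hard implication, the sufficiency of this condition. It rests on an
explicit three-point identity, which shows that the mean of the squared density is almost monotone
in the scale. No dyadic cells, corona decomposition, approximating measures or Littlewood--Paley
theory are needed.
\end{abstract}

\title[Densities, square functions, and rectifiability]{A short proof of Tolsa's square function
criterion for rectifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\tableofcontents

\section{Introduction}

A Radon measure $\mu$ in $\R^d$ is \emph{rectifiable} if it is absolutely continuous with respect
to $\HH^1|_E$ for some set $E$ that can be covered, up to an $\HH^1$-null set, by countably many
Lipschitz images of $\R$. We write
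$$\Theta(x,r)=\frac{\mu(B(x,r))}r,\qquad \Delta(x,r)=\Theta(x,r)-\Theta(x,2r),$$
and we let $\Theta^*(x)$ and $\Theta_*(x)$ be the upper and lower limits of $\Theta(x,r)$ as
$r\to0$.

The link between densities and rectifiability goes back to Besicovitch. It was established in all
dimensions by Preiss \cite{Pr}, and in dimension one it reads as follows.

\begin{theorema*}
A Radon measure $\mu$ is rectifiable if and only if $0<\Theta_*(x)=\Theta^*(x)<\infty$ for
$\mu$-a.e.\ $x$.
\end{theorema*}

Chousionis, Garnett, Le and Tolsa \cite{CGLT} characterized uniform rectifiability by a Carleson
estimate for $\Delta^2$. Tolsa and Toro \cite[Theorem 1.1]{TT} then found the pointwise
counterpart, of which we state the one-dimensional case.

\begin{theoremb*}
Suppose that $0<\Theta_*(x)\leq\Theta^*(x)<\infty$ for $\mu$-a.e.\ $x$. Then $\mu$ is rectifiable
if and only if
\begin{equation}\label{eqsq}
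\int_0^1\Delta(x,r)^2\,\frac{dr}r<\infty\qquad\mbox{for $\mu$-a.e.\ $x\in\R^d$.}
\end{equation}
\end{theoremb*}

The hypothesis $\Theta_*>0$, which is also present in the recent variants of \cite{Le}, may fail
for sets of finite length. Without it, flatness of the tangent measures no longer implies
rectifiability; see \cite[5.8--5.9]{Pr} and the discussion in \cite{TT}. The main theorem of
Tolsa's memoir \cite{To} removes this hypothesis, together with the finiteness of $\Theta^*$.

\begin{theorem}[Tolsa]\label{teomain}
Let $\mu$ be a Radon measure in $\R^d$ with $\Theta^*(x)>0$ for $\mu$-a.e.\ $x$. Then $\mu$ is
rectifiable if and only if \eqref{eqsq} holds.
\end{theorem}

A set of finite length has positive upper density at almost all of its points
\cite[Theorem 6.2]{Ma}, which gives the following.

\begin{coro}
A Borel set $E\subset\R^d$ with $\HH^1(E)<\infty$ is rectifiable if and only if \eqref{eqsq} holds
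for $\mu=\HH^1|_E$.
\end{coro}

As in \cite{To}, the ``only if'' half of Theorem \ref{teomain} follows at once from Theorems A
and B. We make no other use of those two theorems. The subject of this paper is the ``if'' half.
Its proof in \cite{To}, the only one I know of, takes up most of that memoir. It involves a corona
decomposition built on the David--Mattila cells, approximating curves carrying two sequences of
auxiliary measures, the traveling salesman theorem, and Littlewood--Paley theory on those curves.
The proof below uses only textbook measure theory, as found in \cite{Ma}. The second theorem of
\cite{To}, on the Cauchy transform, is not considered here.

The idea is that, under \eqref{eqsq}, the density cannot grow on average as the scale decreases.
We write down a kernel on triples of points whose symmetrization is a non-negative multiple of the
squared area of the triangle that they span. Integrating this kernel in two of its variables gives
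$r\partial_r\Phi(x,r)$ plus quadratic errors, where $\Phi$ is a smooth version of $\Theta^2$. The
errors are paid for by the square function and by a small fraction of the area term. So
$\int\Phi\,d\mu$ is almost monotone in $r$, and this remains true when each point is stopped at its
own scale. It follows that $0<\Theta_*\leq\Theta^*<\infty$ almost everywhere, and then
rectifiability is easy.

Several ingredients come from earlier work. Obtaining positivity by symmetrizing a three-point
kernel is an idea of Melnikov \cite{Me}; see also \cite{MV} and \cite{CMPT}. The compactness
argument follows \cite{CGLT} and \cite{To}, and the use of analyticity in Lemma \ref{lemrigid}
follows Kirchheim and Preiss \cite{KP}. The quantity $\Theta^2\,d\mu$, and the fact that the
deviation from a line affects $\Delta$ only to second order, are already central in \cite{To}. Our
coefficients $\beta$ and $\alpha$ are variants of those in \cite{Jo} and \cite{To-alpha}, and Lemma
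\ref{lemdecay} is a decay estimate of Campanato type. Lipschitz stopping functions are used as in
\cite{DS} and \cite{Leg}, and the curve in Section \ref{secproof} is a simple instance of the
constructions in \cite{Jo}. What seems to be new is the kernel and the resulting monotonicity.

Section \ref{secprelim} fixes notation, and Section \ref{seccompact} shows that $\mu$ is nearly
flat wherever $\Delta$ is small. In Section \ref{secmain} we state the Main Lemma and deduce Theorem
\ref{teomain} from it. Sections \ref{secalpha} and \ref{seckernel} contain two local inequalities,
which are integrated in Section \ref{secend} to prove the Main Lemma.

\section{Preliminaries}\label{secprelim}

Balls are open. The letters $c,C$ and the symbols $\lesssim$, $\approx$ refer to positive constants
that depend at most on $d$; any further dependence is shown by a subscript. We write
$\avg_Bf=\mu(B)^{-1}\int_Bf\,d\mu$ and $|y\wedge z|^2=|y|^2|z|^2-(y\cdot z)^2$. For an even
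function $\psi$ on $\R$, we set $\psi_s(t)=s^{-1}\psi(t/s)$ and
$\psi_s*\mu(x)=\int\psi_s(|x-y|)\,d\mu(y)$.

\subsection{Three elementary facts}
The integral $\int_s^{2s}\Theta(x,t)\,dt/t$ lies between $\frac12\Theta(x,s)$ and $\Theta(x,2s)$,
and its values at $s$ and $s'$ differ by $\int_s^{s'}\Delta(x,t)\,dt/t$. Hence
\begin{equation}\label{eqcomp}
\Theta(x,s)\leq2\,\Theta(x,2s')+2\,\Bigl|\int_s^{s'}\Delta(x,t)\,\frac{dt}t\Bigr|
\qquad\mbox{for all $s,s'>0$.}
\end{equation}
If $\psi$ is smooth, even, compactly supported and constant near $0$, then Fubini gives
\begin{equation}\label{eqsmooth}
(\psi_s-\psi_{2s})*\mu(x)=-\int_0^\infty t\,\psi'(t)\,\Delta(x,st)\,dt.
\end{equation}
Finally, $\int_{B(y,r)}\mu(B(x,r))^{-1}d\mu(x)\lesssim1$, because $B(y,r)$ is a union of boundedly
many sets of diameter less than $r$. Therefore
\begin{equation}\label{eqavg}
\int\bigl(\avg_{B(x,r)}f\bigr)\,d\mu(x)\lesssim\int f\,d\mu\qquad\mbox{for all $f\geq0$.}
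\end{equation}

\subsection{The coefficients $\beta$, $\gamma$ and $\alpha$}
We measure flatness in two ways:
\begin{align*}
\beta(x,r)^2&=\min_{|e|=1}\,\frac1{r^3}\int_{B(x,r)}|(y-x)\wedge e|^2\,d\mu(y),\\
\gamma(x,r)&=\frac1{r^6}\iint_{B(x,r)^2}|(y-x)\wedge(z-x)|^2\,d\mu(y)\,d\mu(z).
\end{align*}
The minimizers $e$ are the top eigenvectors of the matrix of second moments of $\mu|_{B(x,r)}$
about $x$. We fix a Borel choice $e(x,r)$ of one of them.

For a measure $\nu$ on $\R$, let
$$\|\nu\|_{t,r}=\frac1{r^2}\sup\Bigl\{\Bigl|\int f\,d\nu\Bigr|:\ \Lip f\leq1,\ \
\supp f\subset[t-\tfrac r2,t+\tfrac r2],\ \ \int_\R f=0\Bigr\}.$$
We define $\alpha(x,r)=\|\nu\|_{0,r}$, where $\nu$ is the image of $\mu|_{B(x,r)}$ under
$y\mapsto(y-x)\cdot e(x,r)$. Thus $\alpha$ measures the oscillation of the density along the best
line. Clearly $\alpha\leq\Theta$ and $\gamma\leq\Theta^2$.

\section{A compactness argument}\label{seccompact}

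\begin{lemma}\label{lemrigid}
Let $\mu\neq0$, and suppose that $\Delta(x,s)=0$ for all $x\in S=\supp\mu$ and $s>0$. Then
$\mu=a\,\HH^1|_\ell$ for some line $\ell$ and some $a>0$.
\end{lemma}

\begin{proof}
For $x,y\in S$ and large $j$,
$$\mu(B(x,s))=2^{-j}\mu(B(x,2^js))\geq\mu\bigl(B(y,s-2^{-j}|x-y|)\bigr).$$
So $f(s)=\mu(B(x,s))$ does not depend on $x\in S$, and it is comparable to $s$. Fix $x_0\in S$. The
real analytic functions
$$u_t(x)=\int\bigl(e^{-t|x-z|^2}-e^{-t|x_0-z|^2}\bigr)\,d\mu(z),\qquad t>0,$$
vanish on $S$, while $u_t(x)<0$ for $x\notin S$ and $t$ large. Hence $S$ is their common zero set.

Take a connected analytic submanifold $\Sigma$, of least possible dimension, such that
$\varnothing\neq S\cap V\subset\Sigma\subset V$ for some open set $V$. Suppose that some
$u_t|_\Sigma$ is not identically zero, and pick a point of $S\cap V$ where its order of vanishing
$j$ is least. In a chart, some derivative of order $j-1$ of $u_t|_\Sigma$ vanishes on $S$ and has
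non-zero gradient at that point. Its zero set contradicts the choice of $\Sigma$. Thus
$S\cap V=\Sigma$.

Since $f(s)$ is comparable to $s$, $\Sigma$ is a curve and $\mu|_V$ is comparable to
$\HH^1|_\Sigma$. By differentiation, $f(s)/2s$ has a limit $a$ as $s\to0$, and
$\mu|_V=a\,\HH^1|_\Sigma$. From $f(2s)=2f(s)$ we get $f(s)=2as$ for all $s$. For $x\in\Sigma$ and
$s$ small, the two arcs of $\Sigma$ that join $x$ to $\partial B(x,s)$ then have total length at
most $2s$, so they are segments. By analyticity, $S$ contains a whole line $\ell$. Packing small
disjoint balls along a closed segment $I\subset\ell$ gives $\mu(I)\geq a\,\HH^1(I)$. As $f(s)=2as$,
there is no room for more mass.
\end{proof}

From now on $L$ is a large parameter. We write $o(1)$ for a quantity bounded by a function of $L$
that tends to $0$ as $L\to\infty$. This function, and how large $L$ has to be, may depend on $d$ and
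on the parameters $R$ and $\delta$ below, but on nothing else. For $r>0$ we set
$$D(y,r)^2=\int_{r/L}^{Lr}\Delta(y,s)^2\,\frac{ds}s,\qquad
\DD(x,r)^2=D(x,r)^2+\avg_{B(x,Lr)}D(\cdot,r)^2,$$
where $y\in\R^d$ and $x\in\supp\mu$. We call the pair $(x,r)$ \emph{good} if
$\DD(x,r)\leq L^{-2}\,\Theta(x,Lr)$. Obviously,
\begin{equation}\label{eqbad}
\Theta(x,s)\leq L^4\,\DD(x,r)\qquad\mbox{if $(x,r)$ is not good and $r/L\leq s\leq Lr$.}
\end{equation}
When $(x,r)$ is good, we may translate, dilate and multiply $\mu$ by a constant so that $x=0$,
$r=1$ and $\Theta(0,L)=1$. We then say that $\mu$ is \emph{normalized}.

\begin{lemma}\label{lemflat}
Let $R\geq1$ and let $\mu$ be normalized. Put $e=e(0,R)$ and $y^\perp=y-(y\cdot e)e$. Then:
\begin{itemize}
\item[(a)] $1/3\leq\Theta(0,s)\leq3$ for $2/L\leq s\leq L$.
\item[(b)] There is $a\in[1/6,3/2]$ such that
$\int_Bf\,d\mu=a\int_{B\cap\R e}f\,d\HH^1+o(1)$ for all balls $B\subset B(0,2R)$ and all $f$ with
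$\|f\|_\infty+\Lip f\leq1$.
\item[(c)] $|y^\perp|=o(1)$ for all $y\in B(0,R)$ with $D(y,1)\leq1/L$.
\item[(d)] $\alpha(0,R)+\beta(0,R)=o(1)$ and $\gamma(0,R)\approx\beta(0,R)^2$.
\end{itemize}
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $\int_{1/L}^L|\Delta(y,t)|\,dt/t\leq(2\log L)^{1/2}D(y,1)$. So (a) follows from
\eqref{eqcomp}.

Suppose that (b) fails along a sequence $\mu_j$ with $L_j\to\infty$. By (a), we may assume that
$\mu_j$ converges weakly to some $\mu_\infty$ with $0\in\supp\mu_\infty$. We have
$\int_{B(0,L_j)}D(y,1)^2\,d\mu_j(y)\leq L_j^{-3}$. For $\psi$ as in \eqref{eqsmooth} and $s>0$, the
functions $(\psi_s-\psi_{2s})*\mu_j$ converge locally uniformly. Hence
$(\psi_s-\psi_{2s})*\mu_\infty=0$ on $\supp\mu_\infty$. Letting $\psi$ increase to $\chi_{(-1,1)}$,
we see that Lemma \ref{lemrigid} applies. So $\mu_\infty=a\,\HH^1|_\ell$ with $0\in\ell$, and
$a\in[1/6,3/2]$ by (a). This measure vanishes on spheres. Thus the matrices of second moments on
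$B(0,R)$ converge, and so the lines $\R e_j$ tend to $\ell$. The balls and the functions in (b) range
over precompact families, so we reach a contradiction.

For $y$ as in (c), we have $\Theta(y,2R)\geq1/6$ by (a). Given $t\in(0,1)$, \eqref{eqcomp} yields
$\Theta(y,t)\geq1/13$ for $L$ large. Then $B(y,t)$ meets $\R e$ for $L$ large, by (b). This proves
(c).

The first assertion in (d) follows from (b). The inequality
$|y\wedge z|\leq|y||z^\perp|+|z||y^\perp|$ gives $\gamma\lesssim\beta^2$. Conversely, using $z/|z|$
as a competitor in the definition of $\beta$,
$$\gamma(0,R)\geq\beta(0,R)^2\,\frac1{R^3}\int_{B(0,R)}|z|^2\,d\mu(z)\gtrsim\beta(0,R)^2.\qedhere$$
\end{proof}

Together with \eqref{eqbad}, the lemma shows that for all $x\in\supp\mu$ and $r>0$,
\begin{align}
\Theta(x,2r)^2&\leq9\,\Theta(x,Lr)^2+C_L\,\DD(x,r)^2,\label{eqcrude1}\\
\alpha(x,r)^2+\gamma(x,r)&\leq o(1)\,\Theta(x,Lr)^2+C_L\,\DD(x,r)^2.\label{eqcrude2}
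\end{align}

\section{The Main Lemma}\label{secmain}

\subsection{Statement of the Main Lemma}

\begin{mainlemma}\label{mainlemma}
There are constants $M>1$ and $\eta>0$, depending only on $d$, with the following property. Let
$\mu$ be a Radon measure and $F$ a compact set such that
$$\mu(B(0,1))=1,\qquad\mu(B(0,4))\leq12,\qquad\mu(B(0,4)\setminus F)\leq\eta,$$
and $\int_0^1\Delta(x,r)^2\,dr/r\leq\eta$ for all $x\in F$. Then $\Theta^*(x)\leq M$ for some
$x\in F$.
\end{mainlemma}

\subsection{Proof of Theorem \ref{teomain} from the Main Lemma}\label{secproof}
Assume that $\Theta^*>0$ almost everywhere and that \eqref{eqsq} holds.

\smallskip
\noindent\emph{Step 1: $0<\Theta_*\leq\Theta^*<\infty$ almost everywhere.}
Otherwise, by Egorov's theorem, there is a compact set $F$ with $\mu(F)>0$ on which
\begin{equation}\label{equnif}
\int_0^r\Delta(x,t)^2\,\frac{dt}t\to0\qquad\mbox{uniformly as $r\to0$,}
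\end{equation}
and such that either $\Theta^*=\infty$ on $F$, or $\Theta_*=0$ and $\Theta^*>b$ on $F$ for some
$b>0$. Let $x_0\in F$ be a $\mu$-density point of $F$. There are radii $r_j\to0$ such that the
numbers $a_j=\Theta(x_0,r_j)$ satisfy
$$\inf_ja_j>0\qquad\mbox{and}\qquad\Theta^*>Ma_j\ \mbox{ on $F$.}$$
This is clear in the first case. In the second one, start from an arbitrarily small $r$ with
$\Theta(x_0,r)<b/2M$, and halve it until $\Theta(x_0,r)\geq b/2M$. Halving the radius at most
doubles $\Theta$, so the process stops, and it does so with $\Theta(x_0,r)<b/M$.

By \eqref{eqcomp} and \eqref{equnif}, $\Theta(x_0,4r_j)\leq3a_j$ for large $j$. Hence the measure
$\mu(x_0+r_j\,\cdot)/(a_jr_j)$ and the set $(F-x_0)/r_j$ satisfy the hypotheses of the Main Lemma
for large $j$. So $\Theta^*\leq Ma_j$ at some point of $F$, a contradiction.

\smallskip
\noindent\emph{Step 2: $\mu$ is rectifiable.}
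Fix a large $L$. By Step 1, $\mu$ is carried by countably many compact sets $F$, on each of which
\eqref{equnif} holds and, for some $\tau>0$, $\tau\leq\Theta(x,r)\leq1/\tau$ for $r\leq\tau$. The
upper bound gives $\mu|_F\ll\HH^1$. If $x\in F$ and $r$ is small, then $D(\cdot,r)\leq C_L/\tau$ on
$B(x,Lr)$. So $\DD(x,r)\to0$ at every density point $x$ of $F$.

After splitting $F$ further, we may therefore assume that $\diam F<2^{-j_0}$ for some large $j_0$,
and that $(p,r)$ is good and $D(p,r)\leq\tau/L$ whenever $p\in F$ and $r=2^{-j}$, $j\geq j_0$. For
these $r$, Lemma \ref{lemflat}(b),(c) with $R=4$ gives
\begin{equation}\label{eqseg}
\mu(B(z,r/16))\gtrsim\tau r\qquad\mbox{if $p,q\in F$, $|p-q|\leq3r$ and $z\in[p,q]$.}
\end{equation}
It suffices to show that such a set $F$ lies on a Lipschitz curve.

Let $N_{j_0}\subset N_{j_0+1}\subset\cdots$ be maximal $2^{-j}$-separated subsets of $F$. With
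$r=2^{-j}$, an \emph{edge} of generation $j$ is a segment $[p,q]$ with $p,q\in N_j$ and
$|p-q|\leq3r$. We call it a \emph{bridge} if it contains a point $z$ with $\dist(z,F)\geq r/8$. Let
$\Gamma_j$ be the graph on $N_j$ formed by the edges of generation $j$ and all earlier bridges.

Each $\Gamma_j$ is connected, by induction, since $N_{j_0}$ is a single point. Indeed, if an edge of
generation $j$ is not a bridge, then all its points are within $5r/8$ of $N_{j+1}$. Moving along it
in steps of length at most $r/4$, we join its endpoints by edges of generation $j+1$. Also, every
point of $N_{j+1}$ is joined to $N_j$ by such an edge.

Let $F'$ be the $1$-neighborhood of $F$. Since $\#N_j\lesssim2^j\mu(F')/\tau$, the edges of any one
generation have total length at most $C\mu(F')/\tau$. To each bridge we attach the ball $B(z,r/16)$,
on which $\dist(\cdot,F)\approx r$. These balls have bounded overlap, even across generations. So,
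by \eqref{eqseg}, all the bridges together also have length at most $C\mu(F')/\tau$. A connected
graph can be traversed by running through each edge twice. Hence there are uniformly Lipschitz maps
$[0,1]\to\R^d$ with images $\Gamma_j$. By Arzel\`a--Ascoli, a subsequence converges to a Lipschitz
curve, and this curve contains $F$. \qed

\section{A decay estimate for the $\alpha$ coefficients}\label{secalpha}

The point of the next lemma is that $\gamma$ appears with a small coefficient.

\begin{lemma}\label{lemdecay}
Let $\delta\leq1/4$ be a power of $2$. For all $x\in\supp\mu$ and $r>0$,
$$\alpha(x,r)^2\leq C\delta^2\Bigl[\alpha(x,r/\delta)^2+\avg_{B(x,r)}\alpha(\cdot,\delta r)^2\Bigr]
+o(1)\,\gamma(x,r/\delta)+C_L\,\DD(x,r)^2,$$
where $C$ does not depend on $\delta$.
\end{lemma}

\begin{proof}
By \eqref{eqbad} and homogeneity, we may assume that $\mu$ is normalized. We use Lemma \ref{lemflat}
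with $R=1/\delta$. Let $\pi(y)=y\cdot e$, let $\nu$ be the image of $\mu|_{B(0,R)}$ under $\pi$, and
write $\alpha=\alpha(0,R)=\|\nu\|_{0,R}$, $\beta=\beta(0,R)$ and $\EE(y)=\beta^2+|y^\perp|^2$. Then
\begin{equation}\label{eqE}
\int_{B(0,R)}|(z-y)^\perp|^2\,d\mu(z)\leq C_\delta\,\EE(y),\qquad
\int_{B(0,1)}\EE\,d\mu\leq C_\delta\,\beta^2.
\end{equation}

\smallskip
\noindent\emph{Step 1: changing the direction.} We claim that
\begin{equation}\label{eqdir}
\bigl|\alpha(y,s)-\|\nu\|_{\pi(y),s}\bigr|\leq C_\delta\,\EE(y)\qquad
\mbox{for $y\in B(0,1)$ and $s\in\{\delta,1\}$.}
\end{equation}
This is trivial if $|y^\perp|\geq\delta/2$. Otherwise, Lemma \ref{lemflat}(b) gives
$\int_{B(y,s)}|z-y|^2\,d\mu(z)\geq c_\delta$. Let $e'=\pm e(y,s)$, with $e\cdot e'\geq0$. For
$v=z-y$ we have
$$|v|\,|e-e'|\lesssim|v\wedge e|+|v\wedge e'|.$$
We square this and integrate over $z\in B(y,s)$. The minimality of $e'$ and \eqref{eqE} yield
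$|e-e'|^2\leq C_\delta\,\EE(y)$. Next, for $|v|\leq1$,
$$|v\cdot(e-e')|=\bigl|v^\perp\cdot(e-e')+\tfrac12(v\cdot e)\,|e-e'|^2\bigr|
\leq|v^\perp|^2+|e-e'|^2.$$
So, for each test function $f$ in the definition of $\alpha(y,s)$, replacing $e'$ by $e$ in
$\int_{B(y,s)}f((z-y)\cdot e')\,d\mu(z)$ costs at most $C_\delta\,\EE(y)$. Enlarging the domain to
$B(0,R)$ then adds only points with $|(z-y)^\perp|\geq s/2$. By \eqref{eqE}, these have mass at most
$C_\delta\,\EE(y)$. This proves \eqref{eqdir}.

\smallskip
\noindent\emph{Step 2: the intermediate scales.} Fix a smooth even $\psi\geq0$, supported in
$[-1/4,1/4]$, constant near $0$, and with integral $1$. Consider the functions $g_s=\psi_s*\nu$ and
$g=g_\delta-g_R$ on $\R$. For $|t|\leq1$, each of $\psi_\delta'(t-\cdot)$, $\psi_R'(t-\cdot)$ and
$(\psi_\delta-\psi_R)(t-\cdot)$ has integral zero and is supported in $[-R/2,R/2]$. Hence
\begin{equation}\label{eqg}
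|g_R'|\leq C\delta\,\alpha\qquad\mbox{and}\qquad|g|+|g'|\leq C_\delta\,\alpha
\qquad\mbox{on $[-1,1]$.}
\end{equation}
Now $\psi_s(t)$ is a Lipschitz function of $t^2$, and
$|y-z|^2=(\pi(y)-\pi(z))^2+|(y-z)^\perp|^2$. So, for $y\in B(0,1)$,
$$|g(\pi(y))|\leq|(\psi_\delta-\psi_R)*\mu(y)|+C_\delta\,\EE(y)
\leq C_\delta\bigl(D(y,1)+\EE(y)\bigr).$$
The last inequality follows from \eqref{eqsmooth} by telescoping. By Lemma \ref{lemflat}(b),
\eqref{eqg} and \eqref{eqE},
\begin{equation}\label{eqg2}
\int_{-1}^1|g|\,dt\lesssim\int_{B(0,1)}|g\circ\pi|\,d\mu+o(1)\,\alpha
\leq C_L\,\DD(0,1)+C_\delta\,\beta^2+o(1)\,\alpha.
\end{equation}

\smallskip
\noindent\emph{Step 3: splitting a test function.} Let $f$ be a test function for $\|\nu\|_{0,1}$.
Put $\tilde f=f*\psi_\delta$ and $f_t(u)=\psi_\delta(u-t)\,(f(u)-\tilde f(t))$. Then
$$\int f\,d\nu=\int\Bigl(\int f_t\,d\nu\Bigr)dt+\int\tilde f\,g\,dt+\int\tilde f\,g_R\,dt.$$
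The function $\tilde f$ is bounded by $1$, is supported in $[-1,1]$, and has integral zero. So the
second term is controlled by \eqref{eqg2}, and the third is at most $C\delta\,\alpha$ in absolute
value, by \eqref{eqg}.

As for the first term, $f_t=0$ unless $|t|\leq3/4$. Moreover, $f_t$ has integral zero, is supported
in $[t-\delta/4,t+\delta/4]$, and satisfies $\Lip f_t\lesssim1/\delta$. Thus
$$\Bigl|\int f_t\,d\nu\Bigr|\lesssim\delta\,\|\nu\|_{\pi(y),\delta}\qquad
\mbox{for all $y\in B(te,\delta/4)$.}$$
This ball has mass at least $c\,\delta$, by Lemma \ref{lemflat}(b). Averaging over it and
integrating in $t$, we bound the first term by
$C\delta\int_{B(0,1)}\|\nu\|_{\pi(y),\delta}\,d\mu(y)$. Together with \eqref{eqdir} and
\eqref{eqE}, these estimates give
$$\alpha(0,1)\leq C\delta\bigl[\alpha+\avg_{B(0,1)}\alpha(\cdot,\delta)\bigr]
+C_\delta\,\beta^2+C_L\,\DD(0,1).$$
It remains to square this, and to note that $C_\delta\,\beta^4=o(1)\,\gamma(0,R)$ by Lemma
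\ref{lemflat}(d).
\end{proof}

\section{The three-point kernel}\label{seckernel}

\subsection{Three identities}
Let $H(\sigma)=(1-\sigma)_+^6$. For real variables $A,B,m$, put $\sigma=A+B-m$, $T=AB-m^2$, and
\begin{align*}
P&=(\sigma^2+2\sigma m-5m^2)\,H(\sigma)+\sigma m(\sigma-m)\,H'(\sigma),\\
Q&=12H(\sigma)+6(\sigma-m)\,H'(\sigma)+\sigma(\sigma-m)\,H''(\sigma).
\end{align*}
Our kernel is
$$\mathsf K(A,B,m)=\tfrac12\,TQ-P,\qquad K(y,z)=\mathsf K(|y|^2,|z|^2,y\cdot z)\quad
\mbox{for $y,z\in\R^d$.}$$
The function $\mathsf K$ is of class $C^3$. In terms of $y$ and $z$,
$$T=|y\wedge z|^2,\qquad
\sigma=\tfrac12\bigl(|y|^2+|z|^2+|y-z|^2\bigr)\geq\tfrac34\max(|y|^2,|z|^2).$$
In particular, $K$ is supported in $B(0,2)^2$. We also need the function
$$\vphi(u)=\int_\R N(u,w)\,H\bigl(\tfrac34u^2+w^2\bigr)\,dw,\qquad
N(u,w)=w^4+\tfrac16u^2w^2+\tfrac1{16}u^4.$$
It is non-negative, positive on $[-1,1]$, and supported in $(-2,2)$. Both $\vphi$ and
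$k(u):=-(u\vphi(u))'$ are $C^3$ functions of $u^2$.

\begin{lemma}\label{lemkernel}
The kernel has the following properties.
\begin{itemize}
\item[(a)] For all $x,y,z\in\R^d$, the sum
$$K(y-x,z-x)+K(x-y,z-y)+K(x-z,y-z)$$
is non-negative. It is at least $c\,|(y-x)\wedge(z-x)|^2$ if $y,z\in B(x,1/2)$.
\item[(b)] $\partial_m\mathsf K=0$ whenever $AB=m^2$.
\item[(c)] $\int_\R\mathsf K(u^2,v^2,uv)\,dv=k(u)$ for all $u\in\R$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The quantities $\sigma$ and $T$ are the same for the three terms. Let $m_1,m_2,m_3$ be the three
values of $m$. Since $|y-x|^2=m_1+m_2$ and $|z-x|^2=m_1+m_3$, we have $\sum m_i=\sigma$ and
$\sum_{i<j}m_im_j=T$. So $\sum m_i^2=\sigma^2-2T$. The three values of $P$ then add up to
$T(10H+2\sigma H')$, and those of $Q$ to $36H+12\sigma H'+2\sigma^2H''$. Therefore the sum in (a)
equals
$$T\,\bigl(8H+4\sigma H'+\sigma^2H''\bigr)
=T\,(1-\sigma)_+^4\,\bigl[2(2-5\sigma)^2+12\sigma^2\bigr].$$
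If $y,z\in B(x,1/2)$, then $\sigma\leq3/4$, and (a) follows.

(b) We have $\partial_m\sigma=-1$ and $\partial_mT=-2m$, and differentiation gives
$\partial_mP=-mQ$. Hence $\partial_m\mathsf K=\frac12T\,\partial_mQ$.

(c) Here $T=0$, so $\mathsf K=-P$. Substitute $v=u/2+w$. Then $\sigma=\frac34u^2+w^2$ and
$m=\frac12u^2+uw$, and the part of $P$ that is even in $w$ equals
\begin{multline*}
\bigl(\tfrac1{16}u^4-\tfrac52u^2w^2+w^4\bigr)H
+u^2\bigl(\tfrac3{32}u^4-\tfrac14u^2w^2-\tfrac12w^4\bigr)H'\\
=\partial_u\bigl[u\,N\,H\bigr]-\partial_w\bigl[(\tfrac14u^4w+u^2w^3)\,H\bigr].
\end{multline*}
Integrating in $w$ gives (c).
\end{proof}

\subsection{The derivative of the squared density}
Let $I=\int_\R\vphi>0$ and $K_r(y,z)=r^{-2}K(y/r,z/r)$. We define
$$\Phi(x,r)=\frac1I\,\bigl(\vphi_r*\mu(x)\bigr)^2,\qquad
\KK(x,r)=\iint K_r(y-x,z-x)\,d\mu(y)\,d\mu(z).$$
Note that $\Theta(x,r)^2\lesssim\Phi(x,r)\lesssim\Theta(x,2r)^2$.

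\begin{lemma}\label{lemderiv}
For all $x\in\supp\mu$ and $r>0$,
$$\bigl|\KK(x,r)-r\partial_r\Phi(x,r)\bigr|\leq C\,\alpha(x,4r)^2+o(1)\,\gamma(x,4r)
+C_L\,\DD(x,r)^2.$$
\end{lemma}

\begin{proof}
The left side is at most $C\,\Theta(x,2r)^2$. So, by \eqref{eqbad} and homogeneity, we may assume
that $\mu$ is normalized. We use Lemma \ref{lemflat} with $R=4$. Write $\alpha=\alpha(0,4)$ and
$\beta=\beta(0,4)$, and let $\nu$ be the image of $\mu|_{B(0,4)}$ under $y\mapsto y\cdot e$.

Since $r\partial_r\vphi_r=k_r$, the difference to be estimated equals
$$J=\iint_{B(0,4)^2}\mathsf G(|y|^2,|z|^2,y\cdot z)\,d\mu(y)\,d\mu(z),$$
where
$$\mathsf G(A,B,m)=\mathsf K(A,B,m)
-\frac1I\Bigl[k(\sqrt A)\,\vphi(\sqrt B)+\vphi(\sqrt A)\,k(\sqrt B)\Bigr].$$
Put $G_0(u,v)=\mathsf G(u^2,v^2,uv)$ and $G_1(u,v)=(\partial_A\mathsf G)(u^2,v^2,uv)$. Both are
supported in $[-2,2]^2$, and $G_0$ is symmetric. By Lemma \ref{lemkernel}(b),
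$\partial_uG_0=2u\,G_1$. By Lemma \ref{lemkernel}(c) and $\int k=0$, we have $\int G_0(u,v)\,dv=0$,
and hence also $\int G_1(u,v)\,dv=0$. Thus
$$\Bigl|\int G_1(u,v)\,d\nu(v)\Bigr|\lesssim\alpha\qquad\mbox{for all $u$.}$$
It follows that $u\mapsto\int G_0(u,v)\,d\nu(v)$ has Lipschitz constant at most $C\alpha$. As it has
integral zero, $\bigl|\iint G_0\,d\nu\,d\nu\bigr|\lesssim\alpha^2$.

For $y=ue+y^\perp$ and $z=ve+z^\perp$ in $B(0,4)$, we expand $\mathsf G$ at the point
$(u^2,v^2,uv)$. The term in $y^\perp\cdot z^\perp$ vanishes by Lemma \ref{lemkernel}(b), and so
\begin{align*}
\mathsf G(|y|^2,|z|^2,y\cdot z)&=G_0(u,v)+|y^\perp|^2G_1(u,v)+|z^\perp|^2G_1(v,u)\\
&\quad+O\bigl(|y^\perp|^4+|z^\perp|^4\bigr).
\end{align*}
Integrating, we get
$$|J|\lesssim\alpha^2+\alpha\beta^2+\int_{B(0,4)}|y^\perp|^4\,d\mu(y).$$
Now $\alpha\beta^2=o(1)\,\beta^2$. By Lemma \ref{lemflat}(c), the points with $D(y,1)\leq1/L$
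contribute $o(1)\,\beta^2$ to the last integral. By Chebyshev, the other points have mass at most
$L^3\,\DD(0,1)^2$. Since $\beta^2\approx\gamma(0,4)$, the lemma follows.
\end{proof}

\section{The proof of the Main Lemma}\label{secend}

The constants will be chosen in the order $\delta$, $L$, $M$, $\eta$, with $\delta$ and $\eta$ small
and $L$ and $M$ large. We argue by contradiction, and assume that $\Theta^*>M$ on $F$.

\subsection{The stopping function}
Let $F_0=F\cap\overline{B(0,1)}$, so that $\mu(F_0)\geq1/2$. We call a ball $B(y,s)$ \emph{heavy} if
$y\in F_0$, $s\leq1$ and $\Theta(y,s)\geq M$. Then $s\leq12/M$. By assumption, every point of $F_0$
is the center of a heavy ball. Hence
$$\lambda(x)=\max\Bigl(\dist(x,F_0),\ \sup_{B(y,s)\text{ heavy}}\bigl(2s-|x-y|\bigr)\Bigr)$$
is a strictly positive $1$-Lipschitz function. It satisfies
\begin{equation}\label{eqgrowth}
\Theta(x,r)\leq2M\qquad\mbox{for $\lambda(x)\leq r\leq1/2$.}
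\end{equation}
Indeed, there is $y\in F_0$ with $|x-y|\leq r$. The ball $B(y,2r)$ contains $B(x,r)$, and it is not
heavy, since otherwise $\lambda(x)\geq3r$.

\begin{lemma}\label{lemU}
There is a set $U\subset F$ with $\mu(U)\geq1/40$ such that $\lambda(x)\leq48/M$ and
$\Theta(x,2\lambda(x))\geq M/8$ for all $x\in U$.
\end{lemma}

\begin{proof}
Given $p\in F_0$, consider the heavy balls $B(y,s)$ with $|p-y|<2s$, and choose one whose radius is
more than half the supremum of their radii. Then $B(y,10s)$ is not heavy, and so
\begin{equation}\label{eqdoub}
\mu(B(y,10s))\leq10Ms\leq10\,\mu(B(y,s)).
\end{equation}
For $x\in B(y,s)$ we have $s\leq\lambda(x)\leq4s$. Indeed, a heavy ball $B(y',s')$ with
$2s'-|x-y'|>4s$ would have $s'>2s$ and $|p-y'|<2s'$, against our choice. Hence
$B(x,2\lambda(x))\supset B(y,s)$, and $\Theta(x,2\lambda(x))\geq M/8$.

By the $5r$-covering theorem, some of the chosen balls $B(y_i,s_i)$ are pairwise disjoint and such
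that the balls $B(y_i,10s_i)$ cover $F_0$. By \eqref{eqdoub}, $\bigcup_iB(y_i,s_i)$ has mass at
least $1/20$. We let $U$ be its intersection with $F$.
\end{proof}

Set $\rho=L^{-1/2}\lambda$, $r_0=L^{-2}$ and $\Lambda=2/\delta$. In $\supp\mu\times(0,\infty)$, with
the measure $d\omega=d\mu(x)\,dr/r$, consider the regions
$$\Omega=\{(x,r):\rho(x)<r<r_0\},\qquad\Omega'=\{(x,r):\rho(x)/\Lambda<r<\Lambda r_0\}.$$
On $\Omega'$ we have $\lambda(x)\leq Lr\leq1/16$. Therefore $r$ is bounded away from $0$ there, and
\begin{equation}\label{eqomega}
x\in B(0,2)\quad\mbox{and}\quad\Theta(x,Lr)\leq2M\qquad\mbox{for $(x,r)\in\Omega'$.}
\end{equation}
In particular, all the integrals over $\Omega'$ that appear below are finite.

\begin{lemma}\label{lemD}
We have $\int_{\Omega'}\DD^2\,d\omega\leq C_L\,\eta\,M^2$.
\end{lemma}

\begin{proof}
If $(x,r)\in\Omega'$ and $y\in B(x,Lr)$, then $\lambda(y)\leq2Lr\leq1/8$. So \eqref{eqavg} and Fubini
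give
$$\int_{\Omega'}\DD^2\,d\omega\leq C_L\int_{\{\lambda\leq1/8\}}
\int_{\lambda(y)/(2L^2)}^{1/8}\Delta(y,s)^2\,\frac{ds}s\,d\mu(y).$$
The inner integral is at most $\eta$ for $y\in F$. The other points $y$ have total mass at most
$\eta$, so it suffices to bound the inner integral by $C_LM^2$ for each of them.

Let $t=\lambda(y)$, and take $y^*\in F_0$ with $|y-y^*|\leq t$. By \eqref{eqgrowth}, the scales
$s\leq2t$ contribute at most $C_LM^2$. For $2t\leq s\leq1/4$,
$$|\Theta(y,s)-\Theta(y^*,s)|\leq h(s):=\frac{\mu(\{z:s-t\leq|z-y|<s+t\})}s\leq3M.$$
By Fubini and \eqref{eqgrowth},
$$\int_{2t}^{1/4}h(s)^2\,\frac{ds}s\lesssim M\int_{t\leq|z-y|<1/2}\frac t{|z-y|^2}\,d\mu(z)
\lesssim M^2.$$
Since $y^*\in F$, the scales $s\geq2t$ contribute at most $C(\eta+M^2)$.
\end{proof}

\subsection{Integration of the local inequalities}
We write $\Err$ for any quantity bounded by $(o(1)+C_L\eta)M^2$, and we set
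$$\mathbf A=\int_{\Omega'}\alpha^2\,d\omega,\qquad\mathbf G=\int_{\Omega'}\gamma\,d\omega.$$
For each $x$, the set of those $r$ with $(x,r)\in\Omega'$ and $r\notin(\rho(x),r_0/2)$ has
logarithmic length at most $C_\delta$. By \eqref{eqcrude2}, \eqref{eqomega} and Lemma \ref{lemD},
this part of $\Omega'$ contributes only $\Err$ to $\mathbf A$ and to $\mathbf G$. Hence
\begin{equation}\label{eqlayer}
\mathbf A\leq\int_\Omega\alpha(x,r)^2\,d\omega+\Err,\qquad
\mathbf G\leq\int_\Omega\gamma(x,r/2)\,d\omega+\Err.
\end{equation}

First we integrate Lemma \ref{lemdecay} over $\Omega$. If $(x,r)\in\Omega$ and
$y\in B(x,r)\cap\supp\mu$, then $\rho(y)<2r$. So both $(x,r/\delta)$ and $(y,\delta r)$ belong to
$\Omega'$. Using \eqref{eqavg} and \eqref{eqlayer}, we get
$\mathbf A\leq C\delta^2\mathbf A+o(1)\,\mathbf G+\Err$. We fix $\delta$ so that $C\delta^2\leq1/2$,
and obtain
\begin{equation}\label{eqA}
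\mathbf A\leq o(1)\,\mathbf G+\Err.
\end{equation}

Next we integrate Lemma \ref{lemkernel}(a), rescaled by $r$, over $(x,r)\in\Omega$ and
$y,z\in\R^d$. After relabeling the variables, this gives
\begin{multline*}
c\int_\Omega\gamma(x,r/2)\,d\omega\leq\int_0^\infty\!\!\iiint
\bigl[\chi_\Omega(x,r)+\chi_\Omega(y,r)+\chi_\Omega(z,r)\bigr]\\
\times K_r(y-x,z-x)\,d\mu(x)\,d\mu(y)\,d\mu(z)\,\frac{dr}r.
\end{multline*}
Where the kernel is non-zero, $y,z\in B(x,2r)$. Since $\rho$ is $L^{-1/2}$-Lipschitz, the three
characteristic functions then agree, unless $r<r_0$ and $|r-\rho(x)|\leq2L^{-1/2}r$. These pairs
$(x,r)$ lie in $\Omega'$, and for each $x$ they fill a set of logarithmic length at most
$CL^{-1/2}$. Also, $\iint|K_r(y-x,z-x)|\,d\mu(y)\,d\mu(z)\lesssim\Theta(x,2r)^2$. So, by
\eqref{eqcrude1}, \eqref{eqomega} and Lemma \ref{lemD}, replacing the bracket by
$3\chi_\Omega(x,r)$ costs only $\Err$. In view of \eqref{eqlayer},
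\begin{equation}\label{eqG}
c\,\mathbf G\leq\int_\Omega\KK\,d\omega+\Err.
\end{equation}

Finally, we integrate Lemma \ref{lemderiv} over $\Omega$. By \eqref{eqG} and \eqref{eqA},
$$c\,\mathbf G\leq\int_{\{\rho<r_0\}}\bigl[\Phi(x,r_0)-\Phi(x,\rho(x))\bigr]\,d\mu(x)
+o(1)\,\mathbf G+\Err.$$
For $L$ large, the term $o(1)\,\mathbf G$ is absorbed by the left side. This leaves the monotonicity
estimate
\begin{equation}\label{eqmono}
\int_{\{\rho<r_0\}}\Phi(x,\rho(x))\,d\mu(x)\leq\int_{\{\rho<r_0\}}\Phi(x,r_0)\,d\mu(x)+\Err.
\end{equation}

\subsection{The contradiction}
Since $\mu(B(0,4))\leq12$, the integral on the right of \eqref{eqmono} is at most $CL^4$. If
$M>48L^2$, then the set $U$ of Lemma \ref{lemU} is contained in $\{\rho<r_0\}$. For $x\in U$, we
apply \eqref{eqcomp} with $s=2\lambda(x)$ and $s'=\rho(x)/2$. As $x\in F$, this gives
$$M/8\leq2\,\Theta(x,\rho(x))+C_L\,\eta^{1/2}.$$
So $\Phi(x,\rho(x))\gtrsim M^2$ on $U$ if $\eta$ is small, and \eqref{eqmono} yields
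$$c\,M^2\leq CL^4+\bigl(o(1)+C_L\eta\bigr)M^2.$$
We choose $L$ so that $o(1)\leq c/4$, then $M$ so that $CL^4\leq cM^2/4$, and then $\eta$ so that
$C_L\eta\leq c/4$. The last inequality is then false. This proves the Main Lemma, and with it
Theorem \ref{teomain}. \qed

\end{document}
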